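# A short proof of the classification of (quasi-)Hamiltonian manifolds of cohomogeneity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop and Paulus classified the primitive Hamiltonian and quasi-Hamiltonian manifolds of cohomogeneity one by a table of decorated Dynkin diagrams. We give a short, complete proof that uses neither spherical varieties nor the general classification of multiplicity free manifolds. Each manifold is glued from two standard caps, and the table is obtained by solving one linear equation.

## 1. Introduction

The main theorem of Knop and Paulus is [KP, Theorem 1.1], made precise in Theorems 6.8 and 6.12 there. (We use the numbering of the arXiv version.) Earlier, Paulus [Pau] treated simple groups, and Lê [Lê] studied the Hamiltonian case by transformation group methods. To my knowledge, [KP] contains the only proof of the full theorem. That proof has two parts.

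1. Manifolds are translated into diagrams by Knop's classification of all multiplicity free manifolds [Kn1, Kn2]. This rests on Losev's uniqueness theorem for smooth affine spherical varieties [Lo] and on a cohomology vanishing theorem. The local models come from the lists of spherical varieties of rank one.
2. Candidate diagrams are generated, by gluing local diagrams or by deleting edges from all Dynkin diagrams, and are then tested. The authors describe the gluing check as lengthy, and print samples for the two main cases.

**What is new** is a simpler argument for each part.

1. In cohomogeneity one, the 2-form is determined by the action and the momentum map. So existence and uniqueness reduce to gluing over an interval, and the local normal form supplies the pieces (§3). The deep results above are not needed, nor is the convexity theorem.
2. We solve the compatibility condition instead of testing candidates (§4). When the two local diagrams overlap, it says that numbers attached to each of them separately must agree. When they are disjoint, it prescribes the Cartan integers between them. All cases are written out.

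The only classifications we quote are those of Dynkin diagrams, of groups transitive on spheres, and of two-point homogeneous spaces. No result of [KP] is used. From [KP] we take the definitions and names, the division into overlapping and disjoint cases, the remark on cycles in §4.1, and the linear algebra at the end of §3. Gluing over an interval goes back to Mostert [Mo], and the circle bundle structure of the generic orbits appears in [Lê].

## 2. The theorem

### Setting

Let $K$ be a compact connected Lie group. Let $(M,w,\Phi)$ be a compact connected Hamiltonian or quasi-Hamiltonian $K$-manifold, with 2-form $w$ and momentum map $\Phi$. In the quasi-Hamiltonian case $K$ is simply connected, an invariant scalar product on $\mathfrak k$ is fixed, and $\Phi$ is equivariant for a possibly twisted conjugation of $K$ on itself. In both cases the axioms are local on $M$, and they prescribe $w(\xi_M,\cdot)$ in terms of $\Phi$ for every $\xi\in\mathfrak k$.

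We use the standard description of the orbits in the target of $\Phi$ [Me, Kn2]. They have representatives $\psi(X)$, where $X$ runs through a Weyl chamber or alcove $\mathcal A$ in the Lie algebra $\mathfrak t\cong\mathfrak t^*$ of a torus $T$. This gives a map $\Phi_+\colon M\to\mathcal A$.

Let $S$ be the Dynkin diagram of simple roots. Its components are finite in the Hamiltonian case and affine in the quasi-Hamiltonian case. The stabilizer $K_X$ of $\psi(X)$ is connected and depends only on the open face containing $X$. It has maximal torus $T$ and simple roots $\{\alpha\in S:\alpha(X)=0\}$.

Roots and coroots $\alpha^\vee=2\alpha/|\alpha|^2$ are affine functions on $\mathfrak t$. In weights, norms and scalar products they stand for their gradients. The *labels* of $\omega\in\mathfrak t$ are the numbers $\ell_\alpha=\langle\omega,\alpha^\vee\rangle$. Each affine component $C$ has coprime positive integers $\kappa_\alpha$, its *colabels*, such that

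$$\sum_{\alpha\in C}\kappa_\alpha\,\alpha^\vee(X)=\lambda_C \tag{1}$$

is a positive constant, the *level* of $C$. If $K$ is simply connected, the $\alpha^\vee$ are coordinates on $\mathfrak t$ subject only to (1), and the weights of $T$ are the vectors with integral labels.

For distinct vertices put $[\gamma,\beta]=-\langle\gamma,\beta^\vee\rangle$. If they are adjacent, this is the multiplicity of the bond when $\gamma$ is longer than $\beta$, and $1$ otherwise. The one exception is $A_1^{(1)}$, where it is $2$ in both directions.

### Ends and diagrams

An *end* is one of the following labelled finite Dynkin diagrams, in Bourbaki numbering. Its vertices with nonzero label are its *marks*. All marks of an end have the same label $n$.

* The *linear* ends are the empty diagram, $\mathbf a_k$ ($k\ge1$) and $\mathbf c_k$ ($k\ge2$). The last two are $A_k$ and $C_k$ with the first vertex marked and $n=1$.
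* The *homogeneous* ends carry the labels of a weight $\sigma=\sum m_\gamma\gamma$ from Table 1. The coefficients of the marks are underlined. A prefix $2$ or $\frac12$ multiplies both $\sigma$ and $n$.

**Table 1.**

| end | diagram | coefficients of $\sigma$ | $n$ | space $Q$ |
|---|---|---|---|---|
| $a_1$; $2a_1$ | $A_1$ | $(\underline1)$ | 2 | $S^2$; $\mathbb RP^2$ |
| $a_k$, $k\ge2$ | $A_k$ | $(\underline1,1,\dots,1,\underline1)$ | 1 | $\mathbb CP^k$ |
| $b_k$; $2b_k$, $k\ge2$ | $B_k$ | $(\underline1,1,\dots,1)$ | 1 | $S^{2k}$; $\mathbb RP^{2k}$ |
| $c_k$, $k\ge3$ | $C_k$ | $(1,\underline2,2,\dots,2,1)$ | 1 | $\mathbb HP^{k-1}$ |
| $d_2$; $\frac12d_2$ | $A_1\times A_1$ | $(\underline1,\underline1)$ | 2 | $\mathbb RP^3$; $S^3$ |
| $d_k$; $\frac12d_k$, $k\ge3$ | $D_k$ | $(\underline2,2,\dots,2,1,1)$ | 2 | $\mathbb RP^{2k-1}$; $S^{2k-1}$ |
| $f_4$ | $F_4$ | $(1,2,3,\underline2)$ | 1 | $\mathbb OP^2$ |
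| $g_2$; $2g_2$ | $G_2$ | $(\underline2,1)$ | 1 | $S^6$; $\mathbb RP^6$ |
| $b_3'$; $\frac12b_3'$ | $B_3$ | $(1,2,\underline3)$ | 2 | $\mathbb RP^7$; $S^7$ |

Different ends are non-isomorphic as labelled diagrams.

Now let $S$ be any union of finite and affine Dynkin diagrams, with integer labels $\ell_\alpha$. Put $P_1=\{\ell>0\}$ and $P_2=\{\ell<0\}$. For $\{i,j\}=\{1,2\}$, let $S_i$ be the union of the components of $S\setminus P_j$ that meet $P_i$.

**Definition.** $(S,\ell)$ is a *primitive diagram* if the following hold.

**(A)** $S=S_1\cup S_2$, and $E_1=(S_1,\ell)$ and $E_2=(S_2,-\ell)$ are ends.

**(B)** If $E_i$ is homogeneous with weight $\sigma_i=\sum m_\gamma\gamma$, then
$$\sum_{\gamma\in S_i}m_\gamma[\gamma,\beta]=n_j\qquad\text{for every }\beta\in P_j .$$

**(C)** $\sum_{\alpha\in C}\kappa_\alpha\ell_\alpha=0$ for every affine component $C$.

We identify $\ell$ with $-\ell$. A vertex outside $S_i\cup P_j$ has label $0$ and is not adjacent to $S_i$. So (B) says that $\sigma_1$, respectively $-\sigma_2$, has the labels $\ell$ on all of $S$. Hence (C) follows from (B) unless both ends are linear. In that case (C) says that the two marks of an affine $S$ have equal colabels. If both ends are homogeneous, (B) says $\sigma_1+\sigma_2=0$. Thus these are exactly the primitive spherical diagrams of [KP, Definition 6.5].

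We will see that a manifold of cohomogeneity one has a momentum segment $\Phi_+(M)=[X_1,X_2]$. Its generic stabilizer is the kernel of a weight $\omega$ pointing from $X_1$ to $X_2$. The *diagram of $M$* is $S$ with the labels of $\omega$. We call $M$ *primitive* if the segment meets every wall of $\mathcal A$ and no component of $S$ vanishes identically on it.

**Theorem.**

1. The diagram of a primitive manifold of cohomogeneity one is a primitive diagram.
2. The primitive diagrams are exactly those listed in §4. These are the entries of [KP, Table 8.3] (see §5).
3. Let $K$ be simply connected, and fix a nonempty primitive diagram on $S$.
   * In the Hamiltonian case it belongs to a primitive manifold, unique up to multiplying $(w,\Phi)$ by a positive constant.
   * In the quasi-Hamiltonian case with $S$ connected, it belongs to a unique primitive manifold.
   * In the remaining case $S$ is $A_1^{(1)}\times A_1^{(1)}$ or $A_2^{(2)}\times A_2^{(2)}$. The manifold exists if and only if the two levels agree, and it is then unique.

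For $SU(2)^2$, or $SU(3)^2$ twisted on each factor, equal levels means equal scalar products on the two factors.

## 3. From manifolds to diagrams and back

We quote three standard facts. The first two hold in every cohomogeneity.

**(F1) Cross-sections** ([GS, AMM, Me]; see the local structure theorem in [Kn2] for this form). Let $X\in\mathcal A$ and $L=K_X$, and let $B$ be a small neighbourhood of $X$ in $\mathcal A$. Then $Y\mapsto K\times_LY$ is an equivalence from Hamiltonian $L$-manifolds $(Y,\mu)$ with $\mu_+(Y)\subset B-X$ to (quasi-)Hamiltonian $K$-manifolds with $\Phi_+$-image in $B$. It identifies $\mu^{-1}(X'-X)$ with $\Phi^{-1}(\psi(X'))$ for $X'\in B$.

**(F2) Local normal form** [GS, Ma]. Near an orbit $L/H\subset\mu^{-1}(0)$, a Hamiltonian $L$-manifold is isomorphic to a neighbourhood of the zero section in the standard model $L\times_H(\mathfrak h^\perp\oplus V)$. Here $V$ is a unitary $H$-module. The model is $V$ if $H=L$, and $T^*(L/H)$ if $V=0$.

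**(F3) Transitive actions.** Let $L$ be compact and connected.

* $L$ is transitive on the unit sphere of a unitary module if and only if it acts as the standard $U(k)$, $SU(k)$ with $k\ge2$, $Sp(k)$ or $Sp(k)U(1)$ [MS, Bo].
* Let $L$ act isometrically on a connected Riemannian manifold $Q$ with $\dim Q\ge2$. It is transitive on the unit tangent bundle exactly in the following cases [Wa, Ti; Wo, §8.12]. The space $Q$ is a sphere or a projective space over $\mathbb R,\mathbb C,\mathbb H,\mathbb O$. The group acts as the full connected isometry group, as $G_2$ on $S^6$ or $\mathbb RP^6$, or as $Spin(7)$ on $S^7$ or $\mathbb RP^7$.

### Caps

A *cap* for $L$ is a Hamiltonian $L$-manifold $Y=V$ or $Y=T^*Q$, with $V$ or $Q$ as in (F3). Its orbits are the level sets of the norm, and its momentum map $\mu$ is homogeneous and nonzero. So $\mu_+$ maps $Y/L$ homeomorphically onto a ray in the Weyl chamber.

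Let $\xi\neq0$ lie on this ray. The fibre $\mu^{-1}(\xi)$ is one orbit of the connected group $L_\xi$. Its tangent space is the symplectic orthogonal of a hypersurface orbit, so the fibre is a circle. Its points therefore have stabilizer $\ker\omega$ for a character $\omega$ of $L_\xi$.

For linear actions and cotangent lifts, $\mu(y)$ annihilates the Lie algebra of the stabilizer of $y$. So $\omega$ is proportional to $\xi$. We choose its sign so that it lies on the ray, and call it the *weight of the cap*.

**Lemma.** A nonzero weight $\omega$ of $L$ is the weight of a cap if and only if both of the following hold:

* the components of the diagram of $L$ on which $\omega$ has a nonzero label form an end;
* if this end is homogeneous, then $\omega=\sigma$.

The cap is determined by $\omega$.

*Proof.* In a cap $V$, every nonzero vector is conjugate to a highest weight vector. So, with the appropriate sign convention for the complex structure, $\omega$ is the highest weight. It determines $V$, and (F3) gives precisely the linear ends.

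Let $Q$ be the unit sphere of a real module $W$. Send a unit tangent vector $y$ at $x$ to $x+iy\in W\otimes\mathbb C$. This identifies the unit tangent bundle with the isotropic vectors of norm $\sqrt2$, and the momentum maps agree up to a constant factor. These vectors include a highest weight vector. So $\omega$ is the highest weight of $W$, and it determines $W$. Passing to the real projective space divides by $\pm1$ and doubles $\omega$.

Each other projective space contains a totally geodesic $\mathbb CP^1$ that is an orbit of the $SU(2)$ of the highest short root $\theta$. The momentum of a vector tangent to it is the corresponding transvection, which lies in this $\mathfrak{su}(2)$. So $\omega=\theta$, as for $S^2$. Here $Q$ is determined by the simple factor of $L$ that acts.

These are the weights of Table 1 (compare [Ak]). Conversely, if such a $\sigma$ is a weight of $L$, then $L$ acts on the corresponding $Q$. It acts on a sphere through the module of highest weight $\sigma$, and on a projective space through the adjoint group. ∎

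### Gluing

**Proposition.** Isomorphism classes of manifolds $M$ of cohomogeneity one correspond bijectively to triples $(X_1,X_2,\omega)$ such that:

* $X_1,X_2\in\mathcal A$ and $X_2-X_1=s\omega$ with $s>0$;
* $\omega$ is the weight of a cap for $K_{X_1}$, and $-\omega$ is the weight of a cap for $K_{X_2}$.

Here $(X_1,X_2,\omega)$ is identified with $(X_2,X_1,-\omega)$.

*Proof. The triple of $M$.* Apply (F1) and (F2) at any orbit. Then $(\mathfrak h^\perp\oplus V)/H$ has dimension one. The norms on the two summands are invariants, so exactly one summand is nonzero. Moreover $H$ is transitive on its unit sphere, unless that summand is a line. Hence the local model is either a cap, or $T^*S^1$ with the group rotating $S^1$ through a character $\omega\ne0$. In the second case the momentum map identifies the orbit space with the line $\mathbb R\omega$.

So $M/K$ is a compact connected one-manifold whose boundary points correspond to the caps, and $\Phi_+$ maps it locally homeomorphically onto straight segments. The image therefore lies in one line, and $\Phi_+$ identifies $M/K$ with a segment $[X_1,X_2]$.

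Along the open segment $I$, the group $L=K_X$ is constant. So is the character $\omega$, which we orient from $X_1$ to $X_2$. The two caps then have weights $\omega$ and $-\omega$. Put $N=\ker\omega\subset L$. Then $\Phi^{-1}(\psi(I))$ is a principal $L/N$-bundle over $I$, hence trivial. Thus

$$\Phi_+^{-1}(I)\cong K/N\times I,\qquad \Phi(kN,X)=k\cdot\psi(X). \tag{2}$$

*The 2-form.* A 2-form on a vector space is determined by its contractions with the vectors of a hyperplane. The generic orbits are hypersurfaces, so **$w$ is determined by the action and by $\Phi$**.

*Uniqueness.* Let $M$ and $M'$ have the same triple. By the Lemma they are isomorphic near each end, and over $I$ both have the form (2). In these coordinates each of the two local isomorphisms reads
$$(kN,X)\mapsto(kf(X)N,X),$$
where $f$ is a smooth map to the circle $L/N$. Choose a smooth $f\colon I\to L/N$ that agrees with the given maps near the two ends. We obtain an equivariant diffeomorphism $M\to M'$ that preserves $\Phi$, and therefore $w$.

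*Existence.* Given a triple, define $K/N\times I$ and $\Phi$ by (2). This makes sense because the roots of $L$ vanish on $I$, so that $\omega$ is a character of $L$. Applying (F1) to $T^*S^1$ gives a suitable 2-form locally over $I$. These forms agree on overlaps, since $\Phi$ determines them.

Applying (F1) to the two caps gives manifolds over short half-open segments at $X_1$ and $X_2$. Over $I$ they have the form (2), so they glue to $K/N\times I$. The 2-forms agree for the same reason. ∎

In particular, cohomogeneity one implies that $M/K\to\mathcal A$ is injective with one-dimensional image, that is, $M$ is multiplicity free of rank one. The converse is clear.

### Proof of parts 1 and 3

Let $M$ be primitive. The numbers $\alpha^\vee(X_1)$ and $\alpha^\vee(X_2)$ are nonnegative, one of them is zero, and they differ by $s\ell_\alpha$. Hence

$$\alpha^\vee(X_1)=s\max(-\ell_\alpha,0),\qquad \alpha^\vee(X_2)=s\max(\ell_\alpha,0). \tag{3}$$

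So $K_{X_i}$ has diagram $S\setminus P_j$. Every component of $S$ contains a nonzero label, so $S=S_1\cup S_2$. The Lemma now gives (A) and (B), and (1) gives (C). This proves part 1.

Conversely, let $K$ be simply connected and $(S,\ell)$ a nonempty primitive diagram. By (C) there is a unique weight $\omega$ with labels $\ell$. By (B) it equals $\sigma_1$, respectively $-\sigma_2$, whenever that end is homogeneous. By the Lemma and the Proposition, primitive manifolds with this diagram correspond to the numbers $s>0$ for which (3) defines points of $\mathfrak t$. By (1) and (C), this means

$$s\sum_{\alpha\in C\cap P_1}\kappa_\alpha\ell_\alpha=\lambda_C\qquad\text{for every affine component }C.$$

For finite $S$ there is no condition, and changing $s$ rescales $(w,\Phi)$. For connected affine $S$ there is exactly one solution. If $S$ has several affine components, §4 shows that it is one of the two stated products, with the same labels on both factors. Then a solution exists exactly when the levels agree, and it is unique. ∎

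## 4. Solving equation (B)

We now prove part 2. A *limb* of an end is a component of the diagram left after deleting its marks. From the list of ends we see:

* each mark has exactly one neighbour in each limb;
* only $c_k$, $d_3$ and $\frac12d_3$ have more than one limb.

By (A), each component of $\{\ell=0\}$ is a limb of one end or of both. So $S$ arises from $E_1$ and $E_2$ by identifying their *common limbs* and adding bonds between $P_1$ and $P_2$, which we call *bridges*. Conversely, every Dynkin diagram built this way satisfies (A).

We record a solution as "$(E_1,E_2)$: type of $S$". The index $r$ is fixed by the number of vertices. The symbol $t(E,E')$ stands for the two pairs $(tE,tE')$ with $t=1,\frac12$. Where the stated ranges require it, $b_1=a_1$, $c_2=b_2$ and $\mathbf c_1=\mathbf a_1$.

If one end is empty, there is no condition. So **$(E,\varnothing)$ is a solution for every end $E$.** From now on both ends are nonempty.

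### 4.1. A common limb

Here $S$ is connected. If there is also a bridge or a second common limb, then $S$ contains a cycle. So $S$ is that cycle, of type $A_r^{(1)}$.

* With a bridge, the cycle consists of the limb and the two bridged marks. This gives $(\mathbf a_r,\mathbf a_r)$: $A_r^{(1)}$, $r\ge2$.
* With two common limbs, both ends are multiples of $d_3$, because $S$ is simply laced. Then (B) gives $t(d_3,d_3)$: $A_3^{(1)}$.

Otherwise there is one common limb $Z$ and no bridge. A mark $\beta$ of $E_j$ then has just one neighbour $\gamma$ in $S_i$, and $\gamma\in Z$. Equation (B) becomes

$$\text{coefficient of }\gamma\text{ in }\sigma_i\;=\;n_j/[\gamma,\beta].$$

The left side depends only on $E_i$, and the right side only on $E_j$. We say that a homogeneous end *offers* its coefficients $(x_1,\dots,x_k)$ on $Z$, and that every end *demands* the value on the right. Thus (B) says: **each homogeneous end offers what the other end demands.**

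Table 2 is read off from the list of ends. In it, $u$ is any factor allowed by Table 1, and $c_3^*$ means $c_3$ with the limb $\alpha_3$.

**Table 2.**

| $Z$ | end | offers | demands |
|---|---|---|---|
| $A_1$ | $a_3$, $b_2$, $c_k$ with limb $\alpha_1$ | $1$ | $1$ |
| | $2b_2$ | $2$ | $2$ |
| | $c_3^*$ | $1$ | $1/2$ |
| | $ud_3$ | $u$ | $2u$ |
| | $ug_2$ | $u$ | $u/3$ |
| | $\mathbf a_2$ | | $1$ |
| | $\mathbf c_2$ | | $1/2$ |
| $A_k$, $k\ge2$ | $a_{k+2}$ | $(1,\dots,1)$ | $x_1=x_k=1$ |
| | $ub_3'$ ($k=2$) | $u(1,2)$ | $x_2=u$ |
| | $ud_4$ ($k=3$) | $u(1,2,1)$ | $x_2=2u$ |
| | $\mathbf a_{k+1}$ | | $x_1=1$ |
| $B_k$, $k\ge2$ | $ub_{k+1}$ | $u(1,\dots,1)$ | $x_1=u$ |
| | $c_4$ ($k=2$) | $(1,2)$ | $x_2=1$ |
| | $f_4$ ($k=3$) | $(1,2,3)$ | $x_3=1$ |
| | $\mathbf c_3$ ($k=2$) | | $x_2=1$ |
| $C_k$, $k\ge3$ | $c_{k+2}$ | $(2,\dots,2,1)$ | $x_1=1$ |
| | $\mathbf c_{k+1}$ | | $x_1=1$ |
| $D_k$, $k\ge4$ | $ud_{k+1}$ | $u(2,\dots,2,1,1)$ | $x_1=2u$ |

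The two copies of $Z$ may be identified by any diagram automorphism. Two ends $ub_3',u'b_3'$ glued with equal orientations would need $u=2u'$ and $u'=2u$, which is impossible. The same holds for $ud_5,u'd_5$ glued by an automorphism of $D_4$ that moves the first vertex. The matches in each block are as follows.

**$Z=A_1$** (with $k,l\ge2$).

* $(a_3,a_3)$: $D_4^{(1)}$; $(a_3,c_k)$: $A_{2r-1}^{(2)}$; $(c_k,c_l)$: $C_r^{(1)}$; $(2b_2,2b_2)$: $C_2^{(1)}$; $(c_3^*,\frac12d_3)$: $F_4^{(1)}$.
* $(a_3,\mathbf a_2)$: $D_4$; $(c_k,\mathbf a_2)$: $C_r$; $(c_3^*,\mathbf a_2)$: $F_4$; $(d_3,\mathbf a_2)$: $A_4$; $(g_2,\mathbf a_2)$: $G_2^{(1)}$; $(\frac12d_3,\mathbf c_2)$: $B_4$.
* $(\mathbf a_2,\mathbf a_2)$: $A_3$; $(\mathbf a_2,\mathbf c_2)$: $B_3$; $(\mathbf c_2,\mathbf c_2)$: $D_3^{(2)}$.

**$Z=A_k$, $k\ge2$.**

* $(a_{k+2},a_{k+2})$: $D_r^{(1)}$; $t(b_3',b_3')$: $D_4^{(2)}$; $t(d_4,d_4)$: $D_4^{(1)}$.
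* $(a_{k+2},\mathbf a_{k+1})$: $D_r$; $(b_3',\mathbf a_3)$: $B_4$; $(\frac12b_3',\mathbf a_3)$: $B_3^{(1)}$; $(d_4,\mathbf a_4)$: $D_5$.
* $(\mathbf a_{k+1},\mathbf a_{k+1})$: $A_r$ or $D_r$, according to the orientation.

**$Z=B_k$, $k\ge2$.**

* $t(2b_{k+1},2b_{k+1})$: $B_r^{(1)}$; $(b_3,c_4)$: $E_6^{(2)}$; $(b_4,f_4)$: $F_4^{(1)}$.
* $(b_3,\mathbf c_3)$: $F_4$; $(\mathbf c_3,\mathbf c_3)$: $A_5^{(2)}$.

**$Z=C_k$, $k\ge3$.** Only $(\mathbf c_{k+1},\mathbf c_{k+1})$: $A_{2r-1}^{(2)}$.

**$Z=D_k$, $k\ge4$.** Only $t(d_{k+1},d_{k+1})$: $D_r^{(1)}$.

Every match is a Dynkin diagram, so none has to be discarded. In the affine cases with two linear ends, a symmetry of $S$ exchanges the marks, so (C) holds.

### 4.2. No common limb, two homogeneous ends

The marks of a homogeneous end all have the same coefficient $m$. Without common limbs, (B) reads

$$\sum_{\alpha\in P_1}[\alpha,\beta]=p:=\frac{n_2}{m_1}\quad(\beta\in P_2),\qquad \sum_{\beta\in P_2}[\beta,\alpha]=q:=\frac{n_1}{m_2}\quad(\alpha\in P_1). \tag{4}$$

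So $p$ and $q$ are positive integers, and every mark lies on a bridge. Since each $n$ is a power of $2$, the ends $b_3'$ and $\frac12b_3'$ cannot occur. The other ends have the following data.

| $(m,n)$ | $(1,2)$ | $(2,4)$ | $(1,1)$ | $(2,2)$ | $(2,1)$ | $(4,2)$ | $(\frac12,1)$ |
|---|---|---|---|---|---|---|---|
| one mark | $a_1$ | $2a_1$ | $b_{k\ge2}$, $\frac12d_{k\ge3}$ | $2b_{k\ge2}$, $d_{k\ge3}$ | $c_{k\ge3}$, $f_4$, $g_2$ | $2g_2$ | |
| two marks | $d_2$ | | $a_{k\ge2}$ | | | | $\frac12d_2$ |

**One mark at each end.** There is one bridge, with Cartan integers $p$ and $q$. The only conditions are that $m_1$ divides $n_2$ and $m_2$ divides $n_1$. With indices $\ge1$ for $b$ and $\ge3$ for $c$ and $d$, the solutions are:

* $t(2b_k,2b_l)$: $D_{r+1}^{(2)}$, or $A_1^{(1)}$ if $k=l=1$;
* $t(d_k,2b_l)$: $B_r^{(1)}$; $t(d_k,d_l)$: $D_r^{(1)}$; $t(2a_1,2g_2)$: $D_4^{(3)}$;
* $(a_1,2b_k)$: $A_{2r}^{(2)}$; $(a_1,d_k)$ and $(a_1,c_k)$: $A_{2r-1}^{(2)}$; $(a_1,f_4)$: $E_6^{(2)}$.

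**Two marks $\alpha,\alpha'$ and one mark $\beta$.** Now $[\beta,\alpha]=[\beta,\alpha']=q$ and $p=[\alpha,\beta]+[\alpha',\beta]\ge2$. The table leaves three values of $(p,q)$.

* $(2,1)$ gives $(a_{k\ge2},a_1)$: $A_r^{(1)}$; $t(d_2,2b_{l\ge2})$: $B_r^{(1)}$; $t(d_2,d_{l\ge3})$: $D_r^{(1)}$.
* $(2,2)$ gives $(d_2,a_1)$: $D_3^{(2)}$.
* $(4,1)$ gives $t(d_2,2a_1)$: $C_2^{(1)}$ or $D_4^{(3)}$, according as $p=2+2$ or $p=1+3$.

**Two marks at each end.** If $p=1$ or $q=1$, the bridges form a perfect matching, and (4) determines them. With $k,l\ge2$ this gives:

* $(a_k,a_l)$: $A_r^{(1)}$; $(a_k,d_2)$: $D_{r+1}^{(2)}$; $(a_k,\frac12d_2)$: $C_r^{(1)}$; $(d_2,\frac12d_2)$: $A_2^{(2)}\times A_2^{(2)}$.

The only other pairs are $t(d_2,d_2)$, with $p=q=2$. The bridges form a matching, a path or a square, and again (4) determines them:

* $t(d_2,d_2)$: $A_1^{(1)}\times A_1^{(1)}$, $D_4^{(2)}$ or $A_3^{(1)}$.

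### 4.3. No common limb, two linear ends

Call a multiple bond of $S$ *special* unless it is a double bond whose long vertex is a leaf. The bond of $A_1^{(1)}$ counts as special. When there is no common limb, **a linear end contains no special bond.**

A *join* is a Dynkin diagram obtained by bridging the first vertices of two diagrams of type $A$ or $C$. It is a path in which only the bridge can be special. The Dynkin diagrams that are paths [Ka, Ch. 4] fall into three classes.

* $A_r$, $C_r$ and $C_r^{(1)}$ ($r\geq 2$) have no special bond, and any bond can be the bridge.
* $D_{r+1}^{(2)}$ has two special bonds, and is not a join.
* Every other path has one special bond, which must be the bridge.

This gives Table 3, where $k,l\ge1$, $C_1$ is a single long root and $C_1^{(1)}=A_1^{(1)}$. Except in type $C_r^{(1)}$, the short side of a multiple bridge is written first.

**Table 3.**

| finite join | pieces | affine join | pieces | colabels at the bridge |
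|---|---|---|---|---|
| $A_r$ | $A_k,A_l$ | $C_r^{(1)}$ | $C_k,C_l$ | $1,1$ |
| $C_r$ | $A_k,C_l$ | $A_{2r}^{(2)}$ | $A_1,C_l$ | $1,2$ |
| $B_r$, $r\ge3$ | $A_1,A_l$ | $F_4^{(1)}$ | $A_2,A_3$ | $2,3$ |
| $F_4$ | $A_2,A_2$ | $E_6^{(2)}$ | $A_3,A_2$ | $3,4$ |
| $G_2$ | $A_1,A_1$ | $G_2^{(1)}$ | $A_1,A_2$ | $1,2$ |
| | | $D_4^{(3)}$ | $A_2,A_1$ | $2,3$ |

For two linear ends only (C) matters. So the solutions are:

* the disjoint unions $A_k\times A_l$, $A_k\times C_l$ and $C_k\times C_l$;
* the five finite joins, and the joins $C_r^{(1)}$ with $r\ge1$.

### 4.4. No common limb, one homogeneous and one linear end

Let $E_2$ be linear with mark $\beta$. Equation (B) reads
$$m_1\sum_{\alpha\in P_1}[\alpha,\beta]=1,$$
so $m_1$ is $1$ or $\frac12$.

**Suppose $m_1=1$.** There is a single bridge $\alpha\beta$, with $[\alpha,\beta]=1$. The possibilities for $E_1$ are as follows.

* $E_1=a_k$, $k\ge1$. Then $S$ is a join. The solutions are all joins in Table 3 except $C_r^{(1)}$, with $a_k$ on the first piece.
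* $E_1=d_2$. The second mark is isolated, and deleting it gives the previous case with $k=1$. So $S$ is $A_1$ times one of $A_r$, $C_r$, $B_r$, $G_2$, $A_{2r}^{(2)}$, $G_2^{(1)}$.
* $E_1=b_k$ with $k\ge2$, or $E_1=\frac12d_k$ with $k\ge3$. Then $S$ is $B_k$ or $D_k$ prolonged by a path at its first vertex. So it is one of $B_r,A_{2r}^{(2)},D_{r+1}^{(2)}$, or one of $D_r,A_{2r-1}^{(2)},B_r^{(1)}$, respectively. In the third type of each triple the added path ends in a special bond. This would have to be the bridge, giving $[\alpha,\beta]=2$. The solutions are therefore, for $l\ge1$,

  $(b_k,\mathbf a_l)$: $B_r$; $(b_k,\mathbf c_l)$: $A_{2r}^{(2)}$; $(\frac12d_k,\mathbf a_l)$: $D_r$; $(\frac12d_k,\mathbf c_l)$: $A_{2r-1}^{(2)}$.

**Suppose $m_1=\frac12$.** Then $E_1=\frac12d_2$, with marks $\alpha,\alpha'$, and $[\alpha,\beta]+[\alpha',\beta]=2$.

* With one bridge $\alpha\beta$, the vertex $\alpha'$ is isolated. The rest is a join with a piece $\{\alpha\}$ and $[\alpha,\beta]=2$. For $l\ge1$, Table 3 gives

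  $(\frac12d_2,\mathbf a_l)$: $A_1\times C_r$; $(\frac12d_2,\mathbf c_l)$: $A_1\times C_r^{(1)}$.
* With two bridges and $S_2=\{\beta\}$, the diagram is a three-vertex path whose middle root is a longest one. This gives

  $(\frac12d_2,\mathbf a_1)$: $A_3$, $B_3$, $D_3^{(2)}$ or $G_2^{(1)}$.
* With two bridges and $S_2\neq\{\beta\}$, the vertex $\beta$ is the only branch vertex. It has degree three and carries two leaves that are not longer than $\beta$. So $S$ is $D_r$, $A_{2r-1}^{(2)}$ or $B_r^{(1)}$. In the last case the special bond must be a bridge, so $r=3$. For $l\ge2$ this gives

  $(\frac12d_2,\mathbf a_l)$: $D_r$; $(\frac12d_2,\mathbf c_l)$: $A_{2r-1}^{(2)}$; $(\frac12d_2,\mathbf a_2)$: $B_3^{(1)}$.

We have found all solutions of (A)–(C). This completes the proof of the Theorem. ∎

## 5. Comparison with the table of Knop and Paulus

The rows of [KP, Table 8.3] are named by the type of $S$ and the letters of the two ends, as our solutions are. Counting each series by its general member, its 89 rows are distributed as follows.

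| an empty end | §4.1 | §4.2 | §4.3 | §4.4 |
|---|---|---|---|---|
| 12 | 26 | 16 | 9 | 26 |

Two boundary cases need comment. The row $C_n(\mathbf c)$ must be read as including $n=2$, which is our $(\mathbf c_2,\varnothing)$. The factor $[\frac12]_{n=2}$ in the row $D_{n+1}^{(2)}(ad)$ produces the labels of $(\frac12d_2,\mathbf a_1)$, and so repeats the row $(d\mathbf a)$.

As in [KP], part 3 of the Theorem does not concern the empty diagram or the products of $A_1$ with an affine diagram. The Proposition realizes these too. The empty diagram is a torus rotating $S^2$. A product $A_1\times S'$ with $S'$ affine is never the whole diagram of a group, but it lies in $A_1^{(1)}\times S'$. Take $\omega=\sigma_1$ and impose (3) on $A_1\times S'$. The level of $S'$ fixes $s$. The remaining coroot is positive on the whole segment once the level of $A_1^{(1)}$ is large enough.
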